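\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{steps}{Step}
\newtheorem{casea}{Case}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
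\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TD}{\cT^{\pm}}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Span}[1]{\langle #1 \rangle}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{\vspace{-40pt}An elementary approach to the top cohomology of congruence subgroups of $\SL_n(\Z)$\vspace{-30pt}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Miller--Patzt--Putman proved that the coinvariants of the Steinberg module of $\SL_n(\Q)$ under the principal congruence subgroup of prime level $p$ map onto the top homology of the quotient of the Tits building, and that this map is injective exactly when $p \leq 5$. We give a short algebraic proof of their theorem, with integer coefficients and for all $n$ and $p$. It needs no connectivity theorems for complexes of bases, no spectral sequences, and no presentation of the Steinberg module. Apart from textbook facts, its only input is the Ash--Rudolph theorem that integral apartments generate.
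\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{section:introduction}

For a prime $p$, let $\Gamma_n(p)$ be the kernel of $\SL_n(\Z) \rightarrow \SL_n(\F_p)$. The highest degree in which this group has rational cohomology is $\binom{n}{2}$. This paper gives a new proof of the theorem that compares the cohomology in that degree with the homology of a finite complex.

\p{Duality and the Steinberg module}
The Tits building $\cT_n(\Q)$ is the complex of flags of proper nonzero subspaces of $\Q^n$. Its top homology $\St_n(\Q) = \RH_{n-2}(\cT_n(\Q);\Z)$ is the \emph{Steinberg module}. Borel--Serre duality \cite{BorelSerre} identifies $\HH^{\binom{n}{2}}(\Gamma_n(p))$ with the coinvariants $(\St_n(\Q))_{\Gamma_n(p)}$, integrally for $p \geq 3$ and rationally for $p=2$. From now on we deal only with these coinvariants.

\p{The Lee--Szczarba conjecture}
Projecting the building to its quotient gives a map
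\[L_n\colon (\St_n(\Q))_{\Gamma_n(p)} \longrightarrow \RH_{n-2}(\cT_n(\Q)/\Gamma_n(p)).\]
Lee--Szczarba \cite{LeeSzczarba} showed that $L_n$ is an isomorphism for $p=3$ and conjectured the same for every prime. Counterexamples with $n=3$ and $p \geq 7$ were announced by Ash \cite{Ash}; see also \cite{LeeSchwermer}. The complete answer is due to Miller--Patzt--Putman \cite[Theorem A]{MPP}.

\begin{maintheorem}
\label{theorem:main}
Let $p$ be a prime and let $n \geq 2$. Then $L_n$ is surjective, and it is injective if and only if $p \leq 5$.
\end{maintheorem}

\p{Earlier proofs}
The proof in \cite{MPP} starts from Church--Putman's topological approach \cite{CP} to Bykovski\u{\i}'s presentation of $\St_n(\Q)$ \cite{Byk}. It establishes the high connectivity of a series of complexes of bases of $\F_p^n$, gains one more degree for $p=5$ through a long sequence of explicit homotopies, and feeds the results into the map-of-posets spectral sequence. Pal \cite{Pal} recently extended surjectivity to Euclidean number rings, and injectivity to those primes for which the image of the units has index at most $2$ in the multiplicative group of the residue field. Pal replaces Bykovski\u{\i}'s presentation by the older generation theorem of Ash--Rudolph \cite{AshRudolph}, as we will, but keeps the connectivity arguments and the spectral sequence.

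\p{The present proof}
We dispense with both. We work in an exterior algebra on the vectors of $\F_p^n$ modulo a three-term relation, one graded piece of which maps onto the coinvariants. Surjectivity follows by coning a cycle off from each standard basis vector in turn. For $p \geq 7$, an Euler characteristic count gives a kernel when $n=2$, and a projection shows that it persists for larger $n$.

The main point is injectivity for $p=5$. Given a hyperplane $W$, the pigeonhole principle and induction confine the kernel to the span of certain explicit elements, one for each suitably oriented basis of $W$. These are fixed by the transvections with axis $W$. As $W$ is arbitrary, $\SL_n(\F_5)$ acts trivially on the kernel. This leaves a single obstruction, and it is killed by both $2$ and $5$.

\p{Sources}
The model for $\cT_n(\Q)/\Gamma_n(p)$ in terms of oriented subspaces is from \cite{MPP}, as is the idea of inducing kernel classes from $n=2$. Other parallels with that paper are noted where they occur; we do not assume any of its results. Our algebra and its map to flags are oriented variants of constructions of Orlik--Solomon \cite{OrlikSolomon}. Miller--Nagpal--Patzt \cite{MNP} treat Steinberg modules as an algebra with quadratic relations, and Xu \cite{Xu} compares three-term relations with Orlik--Solomon relations. We do not revisit the numerical bounds of \cite{MPP} for $p>5$, or the more general rings of \cite{Pal}.

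\p{Outline}
All of the work over $\F_p$ is in \S \ref{section:algebra}. We deduce Theorem \ref{theorem:main} in \S \ref{section:proofs}, and in \S \ref{section:computation} we read off the ranks for $p=5$.

\section{An algebra associated to \texorpdfstring{$\F_p^n$}{Fp\^{}n}}
\label{section:algebra}

Fix a prime $p$ and some $n \geq 1$. Let $V = \F_p^n$, with standard basis $e_1,\ldots,e_n$.

\subsection{Oriented subspaces, symbols, and flags}

\subsubsection{Oriented subspaces}

\begin{definition}
An \emph{oriented subspace} of $V$ of dimension $k$ is a nonzero product $\alpha = \pm v_1 \wedge \cdots \wedge v_k$, taken up to sign. We call $(v_1,\ldots,v_k)$ an \emph{$\alpha$-basis} and write $\Span{\alpha}$ for its span. The only oriented subspace of dimension $0$ is the empty product $\pm 1$. We set $\omega = \pm e_1 \wedge \cdots \wedge e_n$.
\end{definition}

Statements about containment refer to the spans, and $\alpha < \beta$ means $\Span{\alpha} \subsetneq \Span{\beta}$. Let $\TD(V)$ be the complex of flags of oriented subspaces of dimensions $1,\ldots,n-1$. Let $C_k$ be the free abelian group on the flags $\alpha_1 < \cdots < \alpha_k$ with $\dim \alpha_i = i$, so $C_0 = \Z$. Write $\partial_i$ for deletion of $\alpha_i$. Different $\partial_i$ produce flags with different sets of dimensions, so
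\begin{equation}
\label{eqn:cycles}
\RH_{n-2}(\TD(V)) = \{z \in C_{n-1} \mid \partial_i z = 0 \text{ for } 1 \leq i \leq n-1\}.
\end{equation}

\subsubsection{The algebra of symbols}

\begin{definition}
Form the exterior algebra over $\Z$ with one generator $[v] = [-v]$ for each pair $\pm v$ of nonzero vectors in $V$. Write $[v_1,\ldots,v_k] = [v_1]\cdots[v_k]$, and call this a \emph{symbol}. Define $A$ to be the quotient of this algebra by the relations
\begin{equation}
\label{eqn:three}
[u,v] + [v,u+v] + [u+v,u] = 0 \qquad \text{($u,v$ linearly independent)}.
\end{equation}
\end{definition}

Let $d$ be the graded derivation of the exterior algebra with $d[v]=1$, so $d^2=0$. The left side of \eqref{eqn:three} is $d[u,v,u+v]$, so $d$ descends to $A$. The group $\GL(V)$ acts on $A$, commuting with $d$.

Give $[v_1,\ldots,v_k]$ the weight $\pm v_1 \wedge \cdots \wedge v_k$, which may be $0$. The three terms of \eqref{eqn:three} have equal weight, so $A$ is the direct sum of its weight spaces. For an oriented subspace $\alpha$, the weight space $A_\alpha$ therefore has the following presentation. The generators are the symbols of $\alpha$-bases. The relations say that they are alternating, ignore the signs of their entries, and satisfy \eqref{eqn:three} in their first two entries. In particular, $A_\alpha$ does not depend on the ambient space $V$.

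Set $K_k = \bigoplus_{\dim \alpha = k} A_\alpha$, and write $x_\alpha$ for the components of $x \in K_k$. We have $dK_k \subset K_{k-1}$. Two identities will be used repeatedly.

\begin{lemma}
\label{lemma:identities}
Let $w_1,\ldots,w_k$ be independent, with $k \geq 1$. Set $w = w_1+\cdots+w_k$ and $X = [w_1,\ldots,w_k]$.
\begin{itemize}
\item[(a)] We have $[w]X = 0$ and $[w]\,dX = X$.
\item[(b)] If $y$ and $w_1$ are independent, then $[y,y+w_1,w_2,\ldots,w_k] = ([y]-[y+w_1])X$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eqn:three} we have $[w_1,w_2] = [w_1+w_2]([w_2]-[w_1])$. Thus $X$ is a multiple of $[w_1+w_2,w_3,\ldots,w_k]$, and by induction a multiple of $[w]$. Hence $[w]X=0$, and applying $d$ finishes (a). For (b), take $(u,v) = (w_1,y)$ in \eqref{eqn:three} and multiply by $[w_2,\ldots,w_k]$.
\end{proof}

\subsubsection{The flag map}

\begin{definition}
Define homomorphisms $\phi\colon K_k \rightarrow C_k$ by $\phi(1)=1$ and
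\begin{equation}
\label{eqn:phi}
\phi(x) = (-1)^{k-1}\phi(dx) \ast \alpha \qquad (x \in A_\alpha,\ \dim \alpha = k \geq 1),
\end{equation}
where $\ast\,\alpha$ appends $\alpha$ to the end of each flag.
\end{definition}

Unwinding the recursion gives
\begin{equation}
\label{eqn:permutations}
\phi[v_1,\ldots,v_k] = \sum_{\pi \in \mathfrak{S}_k} \sgn(\pi)\left(\pm v_{\pi(1)} < \pm v_{\pi(1)} \wedge v_{\pi(2)} < \cdots < \pm v_1 \wedge \cdots \wedge v_k\right).
\end{equation}
We record three consequences.
\begin{itemize}
\item[(F1)] For $x \in A_\alpha$ with $\dim \alpha \geq 1$, we have $\phi(x)=0$ if and only if $\phi(dx)=0$.
\item[(F2)] If $x \in K_k$ and $\phi(x)=0$, then $\phi(x_\alpha)=0$ for every $\alpha$.
\item[(F3)] If $x \in A_\alpha$ and $y \in A_\beta$ with $\alpha \wedge \beta \neq 0$, then $\phi(xy)$ is the shuffle product of $\phi(x)$ and $\phi(y)$. In particular, it vanishes if either of them does.
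\end{itemize}
Here the \emph{shuffle product} of $\alpha_1<\cdots<\alpha_k$ and $\beta_1<\cdots<\beta_l$ has one term for each monotone lattice path from $(0,0)$ to $(k,l)$. This term is the flag formed by the $\alpha_i \wedge \beta_j$ with $(i,j) \neq (0,0)$ on the path, where $\alpha_0=\beta_0=\pm 1$, and it carries the sign of the corresponding shuffle. Properties (F1) and (F2) follow from \eqref{eqn:phi}. Property (F3) follows from \eqref{eqn:permutations} for symbols, and then in general by bilinearity.

\subsection{Every cycle comes from symbols}

\begin{proposition}
\label{proposition:onto}
For all primes $p$ and all $n \geq 1$, we have $\phi(dA_\omega) = \RH_{n-2}(\TD(V))$.
\end{proposition}
\begin{proof}
First, $dK_n = dA_\omega$. Indeed, let $X$ be the symbol of any basis of $V$ and let $w$ be the sum of its entries. For a suitable $\lambda \in \F_p^\times$ we have $[\lambda w]\,dX \in A_\omega$, and $d([\lambda w]\,dX) = dX$. (This is an algebraic form of the retraction in \cite[\S 2.2]{MPP}.) Also, $\phi(dK_n)$ consists of cycles, since for $i<n$ the terms of \eqref{eqn:permutations} cancel in pairs under $\partial_i$. It remains to show that every cycle lies in $\phi(dK_n)$. We use induction on $n$, the case $n=1$ being trivial.

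Let $E_j = \Span{e_1,\ldots,e_j}$. Say that a cycle has \emph{depth $j$} if all hyperplanes occurring in it contain $E_j$. Every cycle has depth $0$, and only the zero cycle has depth $n$. It thus suffices to change a cycle $z$ of depth $j<n$ by an element of $\phi(dK_n)$ so that it has depth $j+1$.

Write $z = \sum_\eta z_\eta \ast \eta$, where $\eta$ runs over the oriented hyperplanes containing $E_j$. By \eqref{eqn:cycles}, each $z_\eta$ is a top cycle of $\TD(\Span{\eta})$. By induction, $z_\eta \ast \eta = \phi(x_\eta)$ for some $x_\eta \in A_\eta$. The sum $x = \sum x_\eta$ satisfies $\phi(x)=z$ and $\phi(dx) = \pm\partial_{n-1}z = 0$.

Set $e = e_{j+1}$ and write $x = x'+x''$, where $x''$ collects the $x_\eta$ with $e \in \Span{\eta}$. Then $[e]x' \in K_n$, and
\begin{equation}
\label{eqn:cone}
z - \phi(d([e]x')) = \phi(x'') + \sum_\beta \phi\left([e]\,(dx')_\beta\right).
\end{equation}
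Each $\beta$ that contributes has dimension $n-2$ and lies in a hyperplane containing $E_j$ but not $e$. If $E_j \not\subset \Span{\beta}$, then no other hyperplane contains both $\beta$ and $E_j$, so $(dx')_\beta = (dx)_\beta$. In that case the $\beta$-term vanishes by (F2) and (F3). In all the remaining terms of \eqref{eqn:cone}, the hyperplanes contain both $E_j$ and $e$.
\end{proof}

\subsection{Injectivity for small primes}

\subsubsection{Statement and key lemma}

Our goal is the following.

\begin{proposition}
\label{proposition:into}
For $p \leq 5$ and all $n \geq 1$, the map $\phi$ is injective on $A_\omega$.
\end{proposition}

For $p=5$, we need elements that pass between the two orientations of a subspace.

\begin{definition}
Let $p=5$ and let $a,w_1,\ldots,w_k$ be independent, with $k \geq 1$. With $w = w_1+\cdots+w_k$ and $X = [w_1,\ldots,w_k]$, define
\begin{align*}
\epsilon(a,w) &= [w,a] + [a,2a+w] + [2a+w,2w],\\
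\sigma(a;w_1,\ldots,w_k) &= \epsilon(a,w)\,dX.
\end{align*}
\end{definition}

Note that $\sigma(a;w) = \epsilon(a,w)$. Since $4=-1$ in $\F_5$, each term of $\epsilon(a,w)$ has weight $\pm a \wedge w$. Thus $\sigma(a;w_1,\ldots,w_k)$ has weight $\pm a \wedge w_1 \wedge \cdots \wedge w_k$. Since $d\epsilon(a,w) = [2w]-[w]$, Lemma \ref{lemma:identities}(a) gives
\begin{equation}
\label{eqn:dsigma}
d\sigma(a;w_1,\ldots,w_k) = [2w]\,dX - X.
\end{equation}
If $X$ has weight $\eta$, then $[2w]\,dX$ has weight $2\eta \neq \eta$.

\begin{remark}
The twelve pairs $\pm v$ in an oriented plane $\alpha$ over $\F_5$ are the vertices of an icosahedron whose edges are the $\alpha$-bases. One can picture $\epsilon(a,w)$ as a path from $\pm w$ to its antipode $\pm 2w$.
\end{remark}

\begin{lemma}
\label{lemma:sigma}
The elements $\sigma(a;w_1,\ldots,w_k)$ have the following properties.
\begin{itemize}
\item[(a)] They are alternating in the $w_i$, and do not change when $a$ or any $w_i$ is negated.
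\item[(b)] They do not change when an element of $\Span{w_1,\ldots,w_k}$ is added to $a$.
\item[(c)] If $a,y,w_1,\ldots,w_k$ are independent, then
\[\sigma(a;y,y+w_1,w_2,\ldots,w_k) = ([y+w_1]-[y])\,\sigma(a;w_1,\ldots,w_k).\]
\end{itemize}
\end{lemma}

We first deduce the proposition, and then verify the lemma in \S \ref{section:sigma}.

\subsubsection{Locating and killing the kernel}

\begin{proof}[Proof of Proposition \ref{proposition:into}, assuming Lemma \ref{lemma:sigma}]
For $n=1$, the group $A_\omega$ is generated by $[e_1]$, which $\phi$ takes to a basis element. Let $n \geq 2$, and assume inductively that $\phi$ is injective on $A_\alpha$ whenever $\dim \alpha < n$. Let $N$ be its kernel on $A_\omega$.

Choose a nonzero linear map $f\colon V \rightarrow \F_p$ and set $W = \ker f$. Let $I$ consist of $\omega$ and all oriented subspaces of dimension less than $n$ that do not lie in $W$. For each $\alpha \in I$, choose an oriented subspace $\alpha^c$ of $W$ with $\alpha \wedge \alpha^c = \omega$. Define a subgroup $S_\alpha \subset A_\alpha$ as follows.
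\begin{itemize}
\item If $\dim \alpha = 1$, then $S_\alpha = A_\alpha$.
\item If $\dim \alpha \geq 2$ and $p \leq 3$, then $S_\alpha = 0$.
\item If $\dim \alpha \geq 2$ and $p=5$, then $S_\alpha$ is spanned by the $\sigma(a;w_1,\ldots,w_k)$ of weight $\alpha$ with $f(a)=1$ and $w_1,\ldots,w_k \in W$.
\end{itemize}

\begin{steps}
\label{step:span}
The subgroup $B = \sum_{\alpha \in I} S_\alpha A_{\alpha^c}$ is all of $A_\omega$.
\end{steps}

We first show that the choice of complements does not matter:
\begin{equation}
\label{eqn:complement}
S_\alpha A_\beta \subset B \quad \text{for all $\alpha \in I$ and all $\beta$ in $W$ with $\alpha \wedge \beta = \omega$.}
\end{equation}
If $\dim \alpha$ is $1$ or $n$, then necessarily $\beta = \alpha^c$. Otherwise we may assume $p=5$, and we use downward induction on $\dim \alpha$. Consider a generator $\sigma(a;w_1,\ldots,w_k)[y_1,\ldots,y_l]$ of $S_\alpha A_\beta$. By Lemma \ref{lemma:sigma}(a,c), replacing $y_j$ by $y_j+w_i$ changes it by an element of $S_{\alpha \wedge y_j}[y_1,\ldots,\widehat{y_j},\ldots,y_l]$, which lies in $B$ by induction. Since $W = \Span{w_1,\ldots,w_k} \oplus \Span{\alpha^c}$, a sequence of such moves brings every $y_j$ into $\Span{\alpha^c}$. The moves preserve $\alpha \wedge y_1 \wedge \cdots \wedge y_l$, so the $y_j$ then form an $\alpha^c$-basis. This proves \eqref{eqn:complement}.

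We now show that the symbol of each $\omega$-basis lies in $B$, by induction on the number of its entries outside $W$. If there is only one, use \eqref{eqn:complement}. If two entries $u,v$ satisfy $f(u) = \pm f(v) \neq 0$, change a sign so that $u+v \in W$. Then \eqref{eqn:three} expresses our symbol through two symbols with fewer entries outside $W$. Since $\F_p^\times/\{\pm 1\}$ is trivial for $p \leq 3$ and has order $2$ for $p=5$, only one case remains. Up to order and signs, it is
\[p=5, \qquad [a,b,y_3,\ldots,y_n] \quad \text{with } f(a)=1,\ f(b)=2,\ y_i \in W.\]
Here $w = b-2a$ lies in $W$, and $[a,b] = \sigma(a;w) - [w,a] - [b,2w]$. After multiplication by $[y_3,\ldots,y_n]$, all three terms lie in $B$ by \eqref{eqn:complement}.

\begin{steps}
\label{step:locate}
We have $N \subset S_\omega$.
\end{steps}

By Step \ref{step:span}, any $x \in N$ is the image under multiplication of some $(t_\alpha) \in \bigoplus_{\alpha \in I} S_\alpha \otimes A_{\alpha^c}$. Suppose that $t_\alpha \neq 0$ for some $\alpha \neq \omega$, and take such an $\alpha$ of least dimension. We examine the flags in $\phi(x)$ that pass through $\alpha$.

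For $\gamma \in I$ and $s \in S_\gamma$, the element $ds$ involves only vectors of $W$, by \eqref{eqn:dsigma}. So in each flag of $\phi(s)$, every member except the last lies in $W$. By (F3), a member of a flag in $\phi(S_\gamma A_{\gamma^c})$ that does not lie in $W$ is therefore either $\gamma$ itself or of larger dimension. It follows that only $t_\alpha$ contributes flags through $\alpha$. Again by (F3), its contribution is the image of $(\phi \otimes \phi)(t_\alpha)$ under
\[(\alpha_1 < \cdots < \alpha) \otimes (\beta_1 < \cdots < \alpha^c) \longmapsto (\alpha_1 < \cdots < \alpha < \alpha \wedge \beta_1 < \cdots < \alpha \wedge \alpha^c).\]
This map is injective, because an oriented subspace $\beta$ of $\Span{\alpha^c}$ is determined by $\alpha \wedge \beta$. Hence $(\phi \otimes \phi)(t_\alpha)=0$. But by induction $\phi$ embeds both $S_\alpha$ and $A_{\alpha^c}$ in free abelian groups, so $\phi \otimes \phi$ is injective on $S_\alpha \otimes A_{\alpha^c}$. This contradiction proves Step \ref{step:locate}.

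For $p \leq 3$ we have $S_\omega = 0$ and the proof is complete. From now on, $p=5$.

\begin{steps}
\label{step:trivial}
The group $\SL(V)$ fixes $N$ pointwise.
\end{steps}

For $u \in W$, the transvection $v \mapsto v + f(v)u$ takes a generator $\sigma(a;w_1,\ldots,w_{n-1})$ of $S_\omega$ to $\sigma(a+u;w_1,\ldots,w_{n-1})$. By Lemma \ref{lemma:sigma}(b), it fixes $S_\omega$ pointwise, and so it fixes $N$ pointwise. Since $f$ was arbitrary and $N$ does not depend on it, the same holds for every transvection. These generate $\SL(V)$.

Fix $a$ with $f(a)=1$, and let $\eta$ be the orientation of $W$ with $a \wedge \eta = \omega$.

\begin{steps}
\label{step:relation}
The rule $[w_1,\ldots,w_{n-1}] \mapsto \sigma(a;w_1,\ldots,w_{n-1})$ defines a surjective homomorphism $\overline{\sigma}\colon A_\eta \rightarrow S_\omega$.
\end{steps}

In view of Lemma \ref{lemma:sigma}(a,b), we need only check that the rule respects \eqref{eqn:three}, so we may assume $n \geq 3$. For an $\eta$-basis $(u,v,\bw)$, where $\bw$ stands for the last $n-3$ entries, set
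\[R(u,v,\bw) = \sigma(a;u,v,\bw) + \sigma(a;v,u+v,\bw) + \sigma(a;u+v,u,\bw).\]
When we compute $dR(u,v,\bw)$ from \eqref{eqn:dsigma}, the terms of weight $\eta$ cancel by \eqref{eqn:three}. So $dR(u,v,\bw)$ lies in the single weight space $A_{2\eta}$. Since $d^2=0$, two applications of (F1) show that $R(u,v,\bw) \in N$.

Any two $\eta$-bases differ by an element of $\SL(V)$ that takes $a$ to $\pm a$. By Step \ref{step:trivial} and Lemma \ref{lemma:sigma}(a), all the $R(u,v,\bw)$ are therefore one and the same element $R$. Since $R(v,u,\bw) = -R(u,v,\bw)$, we have $2R=0$. Next, put $v_j = v+ju$ for $j \in \F_5$. Lemma \ref{lemma:sigma}(a,c) gives
\[R(u,v_j,\bw) = \sigma(a;u,v_j,\bw) - \sigma(a;u,v_{j+1},\bw) + ([v_{j+1}]-[v_j])\,\sigma(a;u,\bw).\]
The sum over $j$ telescopes, so $5R=0$. Thus $R=0$, which proves Step \ref{step:relation}.

To finish, let $x \in N$. By Steps \ref{step:locate} and \ref{step:relation}, we have $x = \overline{\sigma}(X)$ for some $X \in A_\eta$, and \eqref{eqn:dsigma} gives $(dx)_\eta = -X$. By (F1) and (F2), $\phi(X)=0$. By induction $X=0$, and so $x=0$.
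\end{proof}

\subsubsection{Proof of the key lemma}
\label{section:sigma}

The only substantial point is independence of signs. Its counterpart in \cite[\S 2.3]{MPP} is the fact that their retraction is independent of choices up to homotopy.

\begin{proof}[Proof of Lemma \ref{lemma:sigma}]
Subtracting the relations \eqref{eqn:three} for $(u,v)$ and $(u,-v)$ gives
\[[u-v,u] + [u,u+v] = [u-v,v] + [v,u+v].\]
For $(u,v) = (a+w,a)$ and for $(u,v) = (2a+w,w-2a)$, this reads
\begin{align*}
[w,a+w] + [a+w,2a+w] &= [w,a] + [a,2a+w],\\
[a,2a+w] + [2a+w,2w] &= [a,2a-w] + [2a-w,2w].
\end{align*}
The first line says that $\epsilon(a+w,-w) = \epsilon(a,w)$, and the second that $\epsilon(a,w) = \epsilon(a,-w)$. As these hold for all independent $a$ and $w$, we get
\begin{equation}
\label{eqn:epsilon}
\epsilon(a,w) = \epsilon(a,-w) = \epsilon(a+w,w).
\end{equation}

Now let $w = w_1+\cdots+w_k$ and $X = [w_1,\ldots,w_k]$. For $y$ independent of $w_1$, write $Y(y) = [y,y+w_1,w_2,\ldots,w_k]$. The entries of $Y(y)$ sum to $2y+w$, and Lemma \ref{lemma:identities}(b) gives
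\begin{equation}
\label{eqn:Y}
Y(y) = ([y]-[y+w_1])X, \qquad dY(y) = ([y+w_1]-[y])\,dX.
\end{equation}

(a) That $\sigma$ is alternating is clear. Negating $a$ and all the $w_i$ at once changes nothing, so it suffices to treat the negation of $w_1$. For $k=1$ this is \eqref{eqn:epsilon}, so let $k \geq 2$. Negating $w_1$ preserves $X$ and replaces $w$ by $w' = w-2w_1$. Note that $2w' = 2w+w_1$. Put $c = a+2w$, so that $c+w_1 = a+2w'$. By \eqref{eqn:epsilon},
\begin{align*}
\epsilon(a,w) &= \epsilon(c,w) = [w,c] + [c,2a] + [2a,2w],\\
\epsilon(a,w') &= \epsilon(c+w_1,w') = [w',c+w_1] + [c+w_1,2a] + [2a,2w+w_1].
\end{align*}
Subtract term by term and multiply by $dX$. Using $[w]\,dX = [w']\,dX = X$ and \eqref{eqn:Y}, we obtain
\[(\epsilon(a,w) - \epsilon(a,w'))\,dX = -Y(c) + [2a]\,dY(c) - [2a]\,dY(2w).\]
The entries of $Y(c)$ are independent and sum to $2c+w = 2a$, so the first two terms cancel by Lemma \ref{lemma:identities}(a). The entries of $Y(2w)$ sum to $5w=0$ and the last $k$ of them are independent, so $Y(2w)=0$ by the same lemma. The difference therefore vanishes.

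(b) Fix the $w_i$. The vectors $u \in \Span{w_1,\ldots,w_k}$ such that $a \mapsto a+u$ preserves $\sigma(a;w_1,\ldots,w_k)$ for all $a$ form a group. It contains $w$ by \eqref{eqn:epsilon}, and hence each $w-2w_i$ by (a). So it contains each $w_i$.

(c) By (a), we may replace the entry $y$ on the left by $-y$. The entries after $a$ then sum to $w$, so the left side equals $\epsilon(a,w)\,dY(y)$. Now apply \eqref{eqn:Y}, noting that $\epsilon(a,w)$ has even degree and is thus central.
\end{proof}

\section{The Lee--Szczarba map}
\label{section:proofs}

\subsection{Preliminaries}

\subsubsection{The quotient of the building}

The following description is from \cite[\S 3.1]{MPP}. We include a proof.

\begin{lemma}
\label{lemma:quotient}
Send a subspace $U \subset \Q^n$ to the wedge product of the mod-$p$ reduction of a basis of $U \cap \Z^n$, taken up to sign. This induces an isomorphism $\cT_n(\Q)/\Gamma_n(p) \cong \TD(V)$.
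\end{lemma}
\begin{proof}
The map is $\SL_n(\Z)$-equivariant, and both it and the action preserve the dimensions of subspaces. So it suffices to show that it induces a bijection from $\Gamma_n(p)$-orbits of rational flags with given dimensions to oriented flags with those dimensions. The group $\SL_n(\Z)$ is transitive on the rational flags and $\SL_n(\F_p)$ is transitive on the oriented flags: in each case, choose an adapted basis and rescale its last vector to get determinant $1$. In both groups, the stabilizer of the standard flag consists of the block upper triangular elements whose diagonal blocks have determinant $\pm 1$. Since $\SL_k(\Z) \rightarrow \SL_k(\F_p)$ is onto for every $k$, reduction mod $p$ is surjective both on the groups and on these stabilizers. This gives the bijection.
\end{proof}

\subsubsection{Relating symbols to the Steinberg module}

For a basis $b_1,\ldots,b_n$ of $\Z^n$, the associated \emph{integral apartment class} is
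\[\{b_1,\ldots,b_n\} = \sum_{\pi \in \mathfrak{S}_n} \sgn(\pi)\left(\Span{b_{\pi(1)}} \subset \cdots \subset \Span{b_{\pi(1)},\ldots,b_{\pi(n-1)}}\right) \in \St_n(\Q).\]

\begin{theorem}[{Ash--Rudolph \cite[\S 2 and Theorem 4.1]{AshRudolph}}]
\label{theorem:ashrudolph}
For $n \geq 2$, the integral apartment classes generate $\St_n(\Q)$ as an abelian group. They are alternating, ignore the signs of their entries, and satisfy the relation \eqref{eqn:three} in their first two entries.
\end{theorem}

We do not need to know whether there are further relations.

\begin{lemma}
\label{lemma:q}
For $n \geq 2$, lifting $\omega$-bases to bases of $\Z^n$ and taking apartment classes defines a surjection $q_n\colon A_\omega \rightarrow (\St_n(\Q))_{\Gamma_n(p)}$. Under the identification of Lemma \ref{lemma:quotient}, we have $L_n \circ q_n = (-1)^{n-1}\phi \circ d$.
\end{lemma}
\begin{proof}
Lifts exist because $\SL_n(\Z) \rightarrow \SL_n(\F_p)$ is onto. Two lifts differ by an element of $\GL_n(\Z)$ congruent to the identity. For odd $p$ this element lies in $\Gamma_n(p)$, and for $p=2$ we can arrange that it does by negating one vector of a lift. So $q_n$ is well defined on symbols. By Theorem \ref{theorem:ashrudolph}, it respects the relations of $A_\omega$ and is onto. The last assertion follows from \eqref{eqn:phi} and \eqref{eqn:permutations}.
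\end{proof}

\subsection{The proof of Theorem \ref{theorem:main}}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Lemma \ref{lemma:q} and Proposition \ref{proposition:onto} show that $L_n$ is surjective. For $p \leq 5$, Proposition \ref{proposition:into} and (F1) show that $L_n \circ q_n$ is injective. Since $q_n$ is onto, $L_n$ is injective. It remains to show that $\ker L_n \neq 0$ for $p \geq 7$.

\begin{casea}
$n=2$.
\end{casea}

Write $\Gamma = \Gamma_2(p)$. The sequence $0 \rightarrow \St_2(\Q) \rightarrow \Z[\bbP^1(\Q)] \rightarrow \Z \rightarrow 0$ yields an exact sequence
\[\HH_1(\Gamma;\Z[\bbP^1(\Q)]) \longrightarrow \HH_1(\Gamma;\Z) \longrightarrow \ker L_2 \longrightarrow 0.\]
By Lemma \ref{lemma:quotient}, there are $(p^2-1)/2$ orbits of $\Gamma$ on $\bbP^1(\Q)$. The stabilizers are infinite cyclic, so by Shapiro's lemma the first group has rank $(p^2-1)/2$. The group $\Gamma$ is torsion-free of index $p(p^2-1)$ in $\SL_2(\Z)$, which is virtually free with Euler characteristic $-1/12$. So $\Gamma$ is free of rank $1+p(p^2-1)/12$. This exceeds $(p^2-1)/2$ for $p \geq 7$, and hence $\ker L_2 \neq 0$.

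\begin{casea}
$n \geq 3$.
\end{casea}

Choose $c \in A_{\pm e_1 \wedge e_2}$ such that $q_2(c)$ is a nonzero element of $\ker L_2$, and set $x = c\,[e_3,\ldots,e_n]$. By Lemma \ref{lemma:q} and (F1) we have $\phi(c)=0$. Then $\phi(x)=0$ by (F3), so $q_n(x) \in \ker L_n$. To see that $q_n(x) \neq 0$, we project back to $n=2$, in the spirit of Reeder \cite{Reeder}.

A cycle $z \in \St_n(\Q)$ can be written uniquely as $\sum_F z_F \ast F$. Here $F$ runs over the flags $U_2 \subset \cdots \subset U_{n-1}$ in $\Q^n$ with $\dim U_i = i$, and $z_F$ is a combination of lines in $U_2$ whose coefficients sum to $0$. Let $F_0$ be the standard flag $\Q^2 \subset \cdots \subset \Q^{n-1}$. For each $F$ in the $\Gamma_n(p)$-orbit of $F_0$, choose $g_F \in \Gamma_n(p)$ with $g_F F = F_0$. Define
\[r(z) = \sum_{F \in \Gamma_n(p) \cdot F_0} g_F\, z_F \in (\St_2(\Q))_{\Gamma_2(p)}.\]
As $p$ is odd, the stabilizer of $F_0$ in $\Gamma_n(p)$ acts on $\Q^2$ through $\Gamma_2(p)$. So $r$ does not depend on the $g_F$, and therefore factors through $(\St_n(\Q))_{\Gamma_n(p)}$.

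Let $b_1,b_2$ be a basis of $\Z^2$. Distinct subsets of the basis $b_1,b_2,e_3,\ldots,e_n$ of $\Z^n$ have distinct spans mod $p$. Thus $F_0$ is the only flag in its orbit that occurs in the apartment class of this basis, and
\[r(\{b_1,b_2,e_3,\ldots,e_n\}) = \{b_1,b_2\}.\]
By linearity, $r(q_n(x)) = q_2(c) \neq 0$.
\end{proof}

\section{The ranks at level 5}
\label{section:computation}

Let $p=5$. Write $t_n$ for the rank of $A_\omega$, and set $t_0=1$. We have shown that $q_n$ is an isomorphism, so $t_n$ is the rank of $\HH^{\binom{n}{2}}(\Gamma_n(5))$.

The arguments of Steps \ref{step:span} and \ref{step:locate} show that multiplication $\bigoplus_{\alpha \in I} S_\alpha \otimes A_{\alpha^c} \rightarrow A_\omega$ is an isomorphism. Step \ref{step:relation} and \eqref{eqn:dsigma}, applied inside $\Span{\alpha}$, show that $S_\alpha$ has rank $t_k$ when $\dim \alpha = k+1$. There are $5^{n-1-k}\,|\Gr_k(\F_5^{n-1})|$ subspaces of dimension $k+1$ that do not lie in $W$, where $\Gr_k$ is the set of $k$-dimensional subspaces. Each proper one appears in $I$ with two orientations. Therefore
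\[t_n = t_{n-1} + 2\sum_{k=0}^{n-2} 5^{n-1-k}\,|\Gr_k(\F_5^{n-1})|\; t_k\, t_{n-1-k}.\]
This gives $t_1,\ldots,t_4 = 1,\ 11,\ 621,\ 176331$, in agreement with \cite[Table 1]{MPP}.

\end{document}
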